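# Symplectic Runge–Kutta methods on products of spheres: high order and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spherical midpoint method is a second-order symplectic integrator on $(S^2)^n$. It is equivariant and self-adjoint, and it conserves linear and single-spin quadratic integrals. We construct methods with all these properties, and with three variables per spin and stage, that have order 4 with two stages, order 6 with four stages, and order $2q$ with $q(q+1)/2$ stages. The first two have positive weights. We also determine which symplectic Runge–Kutta tableaux can be made symplectic on the sphere by letting their coefficients vary. In this class, two and four stages are optimal, and six is the highest order attainable with positive weights.

## 1. Known results

Let $M=(S^2)^n$ carry the form $\omega=\sum_\nu\kappa_\nu\,dA_\nu$, with $\kappa_\nu>0$. A Hamiltonian $H$ has the vector field $\xi_\nu=\kappa_\nu^{-1}w_\nu\times\partial H/\partial w_\nu$. We usually suppress the spin index $\nu$: lengths, inner products and the normalisation $\rho(y)=y/|y|$ are taken **spin by spin**.

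McLachlan, Modin and Verdier [1] proved that the spherical midpoint method
$$W-w=h\,\xi(\rho(w+W))$$
has order 2 and the following properties.

- **(P1)** It is symplectic for every Hamiltonian.
- **(P2)** It is equivariant under $O(3)^n$ and preserves linear symmetries.
- **(P3)** It conserves all linear integrals and all single-spin quadratic integrals $w_\nu^\top Sw_\nu$, such as the energy of the free rigid body.
- **(P4)** It is self-adjoint and preserves linear reversing symmetries.

For methods that, like this one, use only values of $\xi$, there are two main routes to higher order.

*Composition* keeps (P1)–(P4) but needs negative steps. The shortest compositions of orders 4, 6, 8 and 10 in the survey [2] have 3, 7, 15 and 31 stages (Yoshida; Suzuki–Umeno). The triple-jump recursion uses $3^{q-1}$ stages for order $2q$. The exponential overhead of such recursions is the subject of recent work in quantum simulation [3]; our comparisons are with the compositions in [2].

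*Collective and isospectral Gauss methods* [4, 5, 6] have order $2s$ with $s$ stages, but they work in a larger space. There the quadratic integrals of (P3) become quartic, and their conservation is no longer guaranteed. Viviani's minimal-variable version [7] has order 2 and does not conserve them. Stern and Viviani [8] proved that the Runge–Kutta methods satisfying their conditions for descent to the reduced variables are exactly the compositions of midpoint steps. With positive weights these have order at most 2.

## 2. New results

Fix nonzero weights $b_1,\dots,b_s$. Let $\alpha(G)$ be a skew $s\times s$ matrix depending smoothly on a symmetric matrix $G$ near $0$. The associated **spherical Runge–Kutta method** is
$$
k_i=hb_i\,\xi(m_i),\qquad m_i=\rho(Y_i),\qquad
Y_i=w+\sum_{j=1}^s\big(\tfrac12+\alpha_{ij}(G)\big)k_j,\qquad
W=w+\sum_{j=1}^sk_j, \tag{1}
$$
where $G=(k_i\cdot k_j)$ is formed separately for each spin. Each stage has $3n$ unknowns and one evaluation of $\xi$ on $M$. When $h\xi$ is $C^1$-small, the contraction principle gives a unique small solution, smooth in $(w,h)$ on all of $M$. The case $s=1$, $b_1=1$ is the spherical midpoint method.

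Put $a=\alpha(0)$. The *underlying tableau* is $A_{ij}=(\frac12+a_{ij})b_j$, with nodes $c_i=\sum_jA_{ij}$. Every classical symplectic tableau with nonzero weights has this form.

**Theorem 1.** There are explicitly given methods (1) with properties (P1)–(P4) of

- (a) order 4, with two stages and weights $\frac12,\frac12$;
- (b) order 6, with four stages and weights $\frac14,\frac14,\frac14,\frac14$;
- (c) order $2q$, with $q(q+1)/2$ stages, for every $q\ge1$.

| Order | 4 | 6 | 8 | 10 | $2q$ |
|---|---|---|---|---|---|
| Stages, compositions above | 3 | 7 | 15 | 31 | $3^{q-1}$ |
| Stages, Theorem 1 | 2 | 4 | 10 | 15 | $q(q+1)/2$ |

The method in (a) is $W=w+k_1+k_2$, where
$$
k_1=\tfrac h2\,\xi\Big(\rho\big(\tfrac{w+W}2-\alpha k_2\big)\Big),\qquad
k_2=\tfrac h2\,\xi\Big(\rho\big(\tfrac{w+W}2+\alpha k_1\big)\Big),\qquad
\alpha=\frac12\sqrt{\frac{4-|W-w|^2}{3-|W-w|^2}}. \tag{2}
$$
Its underlying tableau is the two-stage Gauss tableau.

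To state the classification, call a method (1) *symplectic* if, for each $(M,\omega)$, its step is symplectic whenever $\|hH\|_{C^2}$ is small enough. Call it *nonredundant* if, for each $i\ne j$, some $(M,\omega)$ carries arbitrarily $C^2$-small Hamiltonians $hH$ for which $m_i\not\equiv m_j$. Distinct nodes imply nonredundancy, because $m_i=w+hc_i\xi(w)+O(h^2)$.

Consider a rooted binary tree with leaves $1,\dots,s$, and identify each vertex with the set of leaves below it. Give each internal vertex $I$, with ordered children $J,K$, a real label $\lambda_I$, and set
$$a_{lj}=-a_{jl}=\lambda_I\qquad(j\in J,\ l\in K).$$
A skew matrix obtained in this way is a **tree matrix**.

**Theorem 2.** For every tree matrix $a$ there is an explicit algebraic $\alpha$, with $\alpha(0)=a$, such that (1) is symplectic for all weights. Conversely, if a nonredundant method (1) is symplectic, then $\alpha(0)$ is a tree matrix.

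**Theorem 3.** Consider a symplectic method (1).

- (a) Its order is at most $2s$. If $s\ge3$, its order is at most $2s-2$. Thus the stage counts in Theorem 1(a,b) are minimal, and no analogue of (2) has order $2s$ for $s\ge3$.
- (b) If it is nonredundant and has positive weights, its order is at most 6. Theorem 1(b) attains this bound.

The optimality statements concern the class (1), and we do not claim that $q(q+1)/2$ is minimal. The stages are coupled, as in Gauss methods, so the table compares numbers of stages and not running times.

We use several known ideas: Cooper's identity [9], state-dependent symplectic tableaux (used in [10] to conserve energy on vector spaces), the midpoint–chord description of symplectic maps of the sphere [11], and Richardson extrapolation.

## 3. Invariants and a criterion for symplecticity

Put $Y_0=(w+W)/2$, $k_0=w-W$ and $m_0=\rho(Y_0)$. Extend $\alpha$ by a zero row and column. Then $Y_i=Y_0+\sum_j\alpha_{ij}k_j$ for $0\le i\le s$, and skewness gives Cooper's identity:
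$$
\sum_{i=0}^sk_i=0,\qquad \sum_{i=0}^sY_i^\top Sk_i=0\quad\text{for every symmetric }S. \tag{3}
$$
Hence
$$W^\top SW-w^\top Sw=2\sum_{i\ge1}|Y_i|\,m_i^\top Sk_i.$$
This proves that $W\in M$ and that single-spin quadratic integrals are conserved. Linear integrals are conserved because $W-w=\sum_{i\ge1}k_i$.

The equations (1) commute with $O(3)^n$ and with permutations of the spins. These generate all invertible linear maps preserving $M$. Indeed, if a block matrix $(L_{\nu\mu})$ preserves $M$, sign changes of the spins show that $L_{\nu\mu}^\top L_{\nu\mu'}=0$ for $\mu\ne\mu'$. Each block is then a multiple of an orthogonal matrix, so each block row has just one nonzero block.

Thus **every method (1) satisfies (P2) and (P3), and satisfies (P4) if it is self-adjoint.**

On $TS^2=\{(m,k):|m|=1,\ m\cdot k=0\}$, define
$$\theta=(m\times k)\cdot dm,\qquad \Omega=d\theta.$$
The map $k\mapsto m\times k$ identifies $\Omega$ with the canonical form on $T^*S^2$. The next identity underlies [1] and [11].

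**Lemma 4.** Let $\lambda\in\mathbb R$ and $p_\pm=\sqrt{1-\lambda^2|k|^2}\,m\pm\lambda k$, where $|\lambda k|<1$. Then
$$p_+^*dA-p_-^*dA=2\lambda\,\Omega.$$

*Proof.* For a positively oriented orthonormal moving frame $(p,p',p'')$,
$$p^*dA=(p'\cdot dp)\wedge(p''\cdot dp)=-d(p''\cdot dp').$$
Where $k\neq0$, put $\sin\phi=\lambda|k|$ with $|\phi|<\pi/2$. Complete $p_\pm$ to frames by $p'_\pm=\mp\sin\phi\,m+\cos\phi\,k/|k|$ and $p''=m\times k/|k|$. The difference of the area forms is $d(2\sin\phi\;p''\cdot dm)=2\lambda\,d\theta$. Continuity covers $k=0$. ∎

Let $\Lambda$ be the set of single-spin data $(w,k_1,\dots,k_s)$ with $k$ small and $Y_i\cdot k_i=0$ for $1\le i\le s$. At $k=0$ these constraints have the independent differentials $w\cdot dk_i$, so $\Lambda$ is a manifold of dimension $2s+2$. By (3), $Y_0\cdot k_0=0$ on $\Lambda$.

Let $\theta_i,\Omega_i$ be the pullbacks of $\theta,\Omega$ by $(m_i,k_i)$. Lemma 4 with $\lambda=\frac12$ gives
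$$
\beta:=W^*dA-w^*dA-\sum_{i=1}^s\Omega_i=-\sum_{i=0}^s\Omega_i .
$$

**Lemma 5.** If $\beta=0$ near $k=0$, the method is symplectic. The converse holds for nonredundant methods.

*Proof.* Let $\Phi$ be the step, and let $\sigma_\nu:M\to\Lambda$ give the data of spin $\nu$. For $i\ge1$, the stage equation gives $\sum_\nu\kappa_\nu\sigma_\nu^*\theta_i=-hb_i\,d(H\circ m_i)$, which is closed. Therefore
$$\Phi^*\omega-\omega=\sum_\nu\kappa_\nu\,\sigma_\nu^*\beta. \tag{4}$$
This proves the first assertion.

For the converse, first note that $\beta$ always vanishes at points with $k=0$. There $\delta m_i=\delta m_0+\sum_ja_{ij}\delta k_j$. Writing $[u,v]=\det(w,u,v)$, we have $\Omega_i(\delta,\delta')=[\delta k_i,\delta'm_i]-[\delta'k_i,\delta m_i]$, and so
$$\sum_{i=0}^s\Omega_i(\delta,\delta')=\sum_{i,j}a_{ij}\big([\delta k_i,\delta'k_j]+[\delta k_j,\delta'k_i]\big)=0.$$

Next we give each stage its own Hamiltonian. Take $h=1$. A product of the systems supplied by nonredundancy gives a small Hamiltonian $H'$ on some $M'$, and a point $w'$ whose stage points $m'_1,\dots,m'_s$ are distinct. Choose smooth functions $\chi_i$ equal to $\delta_{ij}$ near $m_j'$. For sufficiently small functions $H_i$ on $(S^2)^2$, apply the method to
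$$H'+\sum_ib_i^{-1}\chi_iH_i\quad\text{on }M'\times(S^2)^2,$$
with $\kappa=1$ on the last two spins. Along $\{w'\}\times(S^2)^2$ the $M'$-stages are unchanged, and stage $i$ of the last two spins uses the Hamiltonian $H_i$. By (4), the data maps $\sigma_1,\sigma_2$ of these two spins satisfy $\sigma_1^*\beta+\sigma_2^*\beta=0$.

Fix $P=(w,k)\in\Lambda$ with $k$ small, a point $e\in S^2$, and $3\times3$ matrices $B_i$. Put $g_i=k_i\times m_i$ and
$$H_i(y,z)=g_i\cdot y+\varepsilon\,(y-m_i)^\top B_i(z-e).$$
At the initial point $(w,e)$ the two spins have data $P$ and $(e,0)$. Since $\beta$ vanishes at $(e,0)$, the form $\beta_P$ vanishes on the image of $d\sigma_1$.

The linear map
$$L:T_P\Lambda\to T_wS^2\times\prod_iT_{m_i}S^2,\qquad L\delta=(\delta w,\ \delta k_i-\delta m_i\times g_i),$$
is an isomorphism at $k=0$, hence for small $k$. Linearising the stage equations shows that, for $e'\in T_eS^2$,
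$$L\,d\sigma_1(\delta w,e'/\varepsilon)\longrightarrow(\delta w,\ m_i\times B_ie')\qquad(\varepsilon\to0).$$
The $B_i$ can be prescribed freely on a basis of $T_eS^2$. So any two vectors in $T_P\Lambda$ arise simultaneously as such limits, and $\beta_P=0$. ∎

## 4. Tree methods are symplectic

Fix a labelled tree and write $k_I=\sum_{i\in I}k_i$. Start with $r_{\rm root}=\sqrt{1-|k_{\rm root}|^2/4}$. At a vertex $I$ with children $J,K$, define
$$
R_I=\frac{r_I}{\sqrt{1-\lambda_I^2|k_I|^2}},\quad
r_J=R_I\sqrt{1-\lambda_I^2|k_J|^2},\quad
r_K=R_I\sqrt{1-\lambda_I^2|k_K|^2},\quad
\alpha_I=\lambda_IR_I. \tag{5}
$$
Set $\alpha_{lj}=-\alpha_{jl}=\alpha_I$ for $j\in J$, $l\in K$. This is an algebraic function of $G$, smooth near $0$, with $\alpha(0)=a$. We call the resulting method a **tree method**.

*Proof of the first half of Theorem 2.* Work on $\Lambda$. Define
$$Y_{\rm root}=Y_0,\qquad Y_J=Y_I-\alpha_Ik_K,\qquad Y_K=Y_I+\alpha_Ik_J.$$
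At the leaves these are the stages $Y_i$. Since $Y_I\cdot k_I=Y_J\cdot k_J+Y_K\cdot k_K$, induction from the leaves gives $Y_I\cdot k_I=0$ at every vertex.

We claim that $|Y_I|=r_I$. At the root this follows from $|w|=1$. Assume it at $I$, and define $p_0,p_1,p_2$ by
$$
\begin{aligned}
R_Ip_0&=Y_I-\alpha_Ik_I=Y_J-\alpha_Ik_J,\\
R_Ip_1&=Y_J+\alpha_Ik_J=Y_K-\alpha_Ik_K,\\
R_Ip_2&=Y_K+\alpha_Ik_K=Y_I+\alpha_Ik_I.
\end{aligned} \tag{6}
$$
By orthogonality these three vectors have the same squared length, namely $r_I^2+\alpha_I^2|k_I|^2=R_I^2$. Hence $|Y_J|=r_J$ and $|Y_K|=r_K$, proving the claim.

Put $m_I=\rho(Y_I)$, and let $\Omega_I$ be the pullback of $\Omega$ by $(m_I,k_I)$. The pairs $(p_0,p_1)$, $(p_1,p_2)$ and $(p_0,p_2)$ are the pairs $(p_-,p_+)$ of Lemma 4 for $J$, $K$ and $I$, all with $\lambda=\lambda_I$. The area forms telescope, so if $\lambda_I\neq0$,
$$\Omega_I=\Omega_J+\Omega_K.$$
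If $\lambda_I=0$, the same identity holds because $m_I=m_J=m_K$ and $\theta$ is linear in $k$. Consequently
$$W^*dA-w^*dA=\Omega_{\rm root}=\sum_{i=1}^s\Omega_i.$$
Thus $\beta=0$, and Lemma 5 applies. ∎

## 5. Proof of Theorem 1

All three methods are tree methods, so only self-adjointness and order remain to be proved.

### 5.1 Chord fields

For a small vector field $\eta$, let $\mathcal M(\eta)$ be the map defined by $W-w=\eta(\rho(w+W))$. Conversely, a map $\varphi$ that is $C^1$-close to the identity has a *chord field* $\mathcal C(\varphi)$, defined by
$$\mathcal C(\varphi)\big(\rho(w+\varphi(w))\big)=\varphi(w)-w.$$
These operations are mutually inverse, and $\mathcal M(-\eta)=\mathcal M(\eta)^{-1}$. By the implicit function theorem, they preserve smooth dependence on parameters and agreement up to $O(h^p)$.

For a tree method and small $h$, each map $w\mapsto m_I$ is a diffeomorphism of $M$. So $k_I=\eta_I(m_I)$ for a vector field $\eta_I$. At a leaf $\eta_i=hb_i\xi$, and the step is $\mathcal M(\eta_{\rm root})$. By (6),
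$$
\begin{aligned}
\mathcal M(2\lambda_I\eta_I)&=\mathcal M(2\lambda_I\eta_K)\circ\mathcal M(2\lambda_I\eta_J)&&\text{if }\lambda_I\ne0,\\
\eta_I&=\eta_J+\eta_K&&\text{if }\lambda_I=0.
\end{aligned} \tag{7}
$$
In each method below, $\eta_{\rm root}$ is therefore built from $h\xi$ by linear combinations and the operations $\eta\mapsto\mathcal C(\mathcal M(\eta)^j)$. These operations are odd. Hence $\eta_{\rm root}$ is odd in $h$, and the method is self-adjoint.

### 5.2 Order $2q$

For $1\le j\le q$, put
$$\gamma_j=\prod_{1\le i\le q,\ i\ne j}\frac{j^2}{j^2-i^2}.$$
Lagrange interpolation gives $\sum_j\gamma_jj^{-2l}=\delta_{l0}$ for $0\le l<q$.

For each $j$, take a binary tree with $j$ leaves of weight $\gamma_j/j$ and with all labels equal to $1/(2\gamma_j)$. Join these $q$ trees by vertices labelled $0$. There are $q(q+1)/2$ leaves, and (7) gives
$$\eta_{\rm root}=\sum_{j=1}^q\gamma_j\,\mathcal C\big(\mathcal M(h\xi/j)^j\big).$$

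A consistent self-adjoint method on a manifold has a modified vector field in even powers of the step [12, §§IX.2, IX.5]. So there are vector fields $\xi_0=\xi,\xi_1,\dots$ on $M$ with
$$\mathcal M(h\xi)=\exp\Big(h\sum_{l<q}h^{2l}\xi_l\Big)+O(h^{2q+1}).$$
The family $F(h,\epsilon)=\mathcal C\big(\exp(h\sum_{l<q}\epsilon^l\xi_l)\big)$ is smooth and vanishes at $h=0$. Thus
$$F(h,\epsilon)=\sum_{l<q}\epsilon^lF_l(h)+O(h\epsilon^q),\qquad F_0(h)=\mathcal C(\exp h\xi).$$
It follows that
$$\eta_{\rm root}=\sum_j\gamma_jF(h,h^2/j^2)+O(h^{2q+1})=\mathcal C(\exp h\xi)+O(h^{2q+1}).$$
Applying $\mathcal M$ proves (c).

### 5.3 Orders 4 and 6

Suppose $\sum b_i=1$, and put $\bar c_i=c_i-\frac12=\sum_ja_{ij}b_j$. Along a step, define for each spin
$$\Delta=\sum_{i,j}b_i\bar c_i\,(\alpha_{ij}-a_{ij})\,b_j.$$
Since $\alpha-a=O(h^2)$, we always have $\Delta=O(h^2)$.

**Lemma 6.** The step (1) differs by $O(|h|^3\max_\nu|\Delta_\nu|+h^6)$ from the classical Runge–Kutta step with tableau $(A,b)$ for $X=\xi\circ\rho$.

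*Proof.* Evaluate $X$ and its derivatives at $Y_0$ unless indicated otherwise. We have $k_j=hb_j(X+h\bar c_jX'X+O(h^2))$. Put $d_i=\sum_j(\alpha_{ij}-a_{ij})k_j=O(h^3)$. By skewness,
$$\sum_ib_id_i=-h^2\Delta\,X'X+O(h^5),\qquad \sum_ib_i\bar c_id_i=h\Delta\,X+O(h^4).$$
Solve $\hat Y_i=Y_0+\sum_ja_{ij}\hat k_j$ and $\hat k_i=hb_iX(\hat Y_i)$, with the same $Y_0$. Then
$$Y_i-\hat Y_i=d_i+h\sum_ja_{ij}b_jX'd_j+O(h^5),$$
$$k_i-\hat k_i=hb_i\big(X'+h\bar c_iX''(X,\cdot)\big)(Y_i-\hat Y_i)+O(h^6).$$
Using $\sum_ib_ia_{ij}=-\bar c_j$, we obtain
$$\sum_i(k_i-\hat k_i)=hX'\sum_ib_id_i+h^2\big(X''(X,\cdot)-X'X'\big)\sum_ib_i\bar c_id_i+O(h^6).$$
This has the asserted size. The points $Y_0\mp\frac12\sum_i\hat k_i$ are the endpoints of a classical step, and they differ from $w$ and $W$ by that size. ∎

*Proof of (a).* Take two leaves of weight $\frac12$ and the label $1/\sqrt3$. Then (5) gives (2). The underlying Gauss tableau has order 4, and the difference in Lemma 6 is $O(h^5)$. ∎

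*Proof of (b).* Choose $u,v>0$ with
$$u^2=\tfrac1{24}\big(1+\tfrac1{\sqrt5}\big),\qquad v^2=\tfrac1{24}\big(1-\tfrac1{\sqrt5}\big),$$
so that $u^2+v^2=\frac1{12}$ and $u^2v^2=\frac1{720}$. Take the balanced tree with four leaves of weight $\frac14$. Label the root $2u$ and both its children $4v$.

The centred nodes are $\bar c_i=\epsilon u+\delta v$, with $\epsilon,\delta=\pm1$. Their odd moments vanish, and their second and fourth moments are $\frac1{12}$ and $\frac1{80}$. So the quadrature is exact through degree 5. Moreover,
$$\sum_ja_{ij}b_j\bar c_j=-u^2-v^2+\epsilon\delta uv=\tfrac12\bar c_i^{\,2}-\tfrac18,$$
which is equivalent to $\sum_jA_{ij}c_j=c_i^2/2$. The relation $b_iA_{ij}+b_jA_{ji}=b_ib_j$ then gives
$$\sum_ib_ic_i^{l-1}A_{ij}=b_j(1-c_j^l)/l\qquad(l=1,2).$$
These are Butcher's conditions $B(6)$, $C(2)$ and $D(2)$. His theorem says that $B(p),C(\eta),D(\zeta)$ imply order $p$ when $p\le\eta+\zeta+1$ and $p\le2\eta+2$ [13, Theorem IV.5.1]. The tableau therefore has order at least 5.

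Let $g=|k_{\rm root}|^2$. Each child $J$ of the root has $|k_J|^2=g/4+O(h^3)$. Expanding (5) gives
$$\alpha_{\rm root}=2u\big(1+\tfrac g2(4u^2-\tfrac14)\big)+O(h^3),\qquad
\alpha_J=4v\big(1+\tfrac g2(3u^2+4v^2-\tfrac14)\big)+O(h^3).$$
Hence
$$\Delta=\tfrac g2\big[4u^4+3u^2v^2+4v^4-\tfrac14(u^2+v^2)\big]+O(h^3).$$
The bracket equals $\frac4{144}-\frac5{720}-\frac1{48}=0$. By Lemma 6 the method has order at least 5. A self-adjoint method has even order [12, Theorem II.3.2], so the method has order 6. ∎

### 5.4 The linear test equation

For $\dot w=w\times e$ with $|e|=1$, the stability interval obtained in [1] is $0\le h<2$. By (3) and conservation of $e\cdot w$, every solution of (2) rotates $w$ about $e$. *The equations (2) are solvable for every $w$ on the larger interval $0\le h<\sqrt6$.*

To see this, take a spherical midpoint step of size $h/\sqrt3<\sqrt2$ on the parallel of radius $r$. Its rotation angle $\phi$ satisfies
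$$(1-r^2)\tan^2(\phi/2)+r^2\sin^2(\phi/2)=h^2/12.$$
This has a unique solution $\phi\in[0,\pi/2)$, continuous in $r$. Two such steps $p_0\to p_1\to p_2$ give a solution of (2), with
$$k_i=\tfrac{\sqrt3}2(p_i-p_{i-1}),\qquad k=k_1+k_2,\qquad w=\sqrt{1-|k|^2/4}\;\rho(p_0+p_2)-k/2.$$
The map $p_0\mapsto w$ is continuous, commutes with rotations about $e$, and fixes both poles. It is therefore onto.

## 6. Only tree matrices are possible

By Lemma 5, the converse in Theorem 2 reduces to showing that $\beta=0$ forces $a$ to be a tree matrix. We first derive an algebraic obstruction.

**Proposition 7.** Suppose $\beta=0$ near $k=0$. Let $u,v\in\mathbb R^s$ and $x_0,y_0\in\mathbb R$. Put
$$x_i=x_0+(au)_i,\qquad y_i=y_0+(av)_i,\qquad \pi_i=x_iv_i+y_iu_i.$$
If $x_iu_i=y_iv_i=0$ for $1\le i\le s$, then
$$\sum_{i=1}^s\pi_i\,(a\pi)_i^2=0. \tag{8}$$

*Proof.* We put bars on the given $x,y,u,v$, freeing these letters for coordinates. Sums run from $0$ to $s$ unless indicated otherwise.

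**Step 1: a vanishing Poisson bracket.** The maps $(m_i,k_i)$ embed $\Lambda$ in $N=(TS^2)^{s+1}$. It has half the dimension of $N$, and $\beta=0$ says that it is Lagrangian for $\sum\Omega_i$. So the Poisson bracket of two functions vanishing on $\Lambda$ also vanishes on $\Lambda$.

For a function $f$ on $S^2$, put $Z_f=m\times\nabla f$ and
$$\dot f(m,k)=df_m(k)=(m\times k)\cdot Z_f.$$
The Hamiltonian vector field of $\dot f$ is the cotangent lift of $Z_f$. Since $Z_f$ preserves area, this corresponds to its tangent lift $\hat Z_f$ on $TS^2$. With the sign convention $\{\dot f,\cdot\}=\hat Z_f$, we have $\{\dot f,\dot g\}=d(Z_fg)(k)$.

Choose linear coordinates on $\mathbb R^3$ in which the squared length is $x^2+xy+y^2+z^2$. Take $f=x^2/2$ and $g=y^2/2$. Since $\nabla x\times\nabla y=\gamma\nabla z$ for a constant $\gamma\neq0$,
$$Z_fx=0,\quad Z_fy=\gamma xz,\quad Z_gx=-\gamma yz,\quad Z_gy=0,\quad Z_fg=\gamma xyz.$$
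On $\Lambda$, write $Y_i=(x_i,y_i,z_i)$, $k_i=(u_i,v_i,t_i)$ and $r_i=|Y_i|$. Set
$$P_i=x_iu_i,\qquad Q_i=y_iv_i,\qquad E_i=x_iv_i+y_iu_i,\qquad \zeta_i=z_i-z_0=\sum_j\alpha_{ij}t_j.$$
Identity (3), skewness, and $Y_i\cdot k_i=0$ give
$$\sum P_i=\sum Q_i=\sum E_i=\sum\zeta_it_i=0,\qquad z_it_i=-(P_i+Q_i+\tfrac12E_i). \tag{9}$$

Let $o\in\Lambda$ be the point $w=(0,0,1)$, $k=0$. On $\Lambda$ we have $w\cdot k_j=O(|k|^2)$, so $r_i=1+O(|k|^2)$. Extend $r_i$ to $N$ near $o$ by a smooth retraction onto $\Lambda$. Then $dr_i=0$ at $o$.

The functions $\sum r_i\dot f_i$ and $\sum r_i\dot g_i$ restrict to $\sum P_i=0$ and $\sum Q_i=0$ on $\Lambda$. Here the subscript $i$ indicates the factor of $N$. Expanding their bracket by the Leibniz rule and dividing by $\gamma$ gives, on $\Lambda$,
$$0=T+\sum_j\big(Q_j\,U\log r_j+P_j\,V\log r_j\big)+O(|P||Q|), \tag{10}$$
where
$$T=\sum(z_iE_i+x_iy_it_i),\qquad U=\gamma^{-1}\sum r_i\hat Z_{f,i},\qquad V=-\gamma^{-1}\sum r_i\hat Z_{g,i}.$$

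**Step 2: an exact formula for $T$.** By (9),
$$\sum z_iE_i=\sum\zeta_iE_i=-2\sum\zeta_i(P_i+Q_i)-2\sum\zeta_i^2t_i.$$
Also $x_iy_iE_i=x_i^2Q_i+y_i^2P_i$. Substituting for $t_i$ in $x_iy_it_i$, we obtain
$$
T=-2\sum\zeta_i^2t_i-\sum Q_i\Big(2\zeta_i+\frac{x_iy_i+x_i^2/2}{z_i}\Big)-\sum P_i\Big(2\zeta_i+\frac{x_iy_i+y_i^2/2}{z_i}\Big). \tag{11}
$$

**Step 3: expansion along a curve.** The functions $x_0,y_0$ and $u_i,v_i$ for $i\ge1$ are coordinates on $\Lambda$ near $o$. Set them equal to $\varepsilon$ times the barred data. Since $\alpha=a+O(\varepsilon^2)$,
$$x_i=\varepsilon\bar x_i+O(\varepsilon^3),\qquad y_i=\varepsilon\bar y_i+O(\varepsilon^3),\qquad z_i=1+O(\varepsilon^2).$$
The hypothesis and (9) give $P_i,Q_i=O(\varepsilon^4)$ for all $i$. We also have $\zeta_0=0$ and, for $i\ge1$,
$$t_i=-\tfrac12\varepsilon^2\pi_i+O(\varepsilon^4),\qquad \zeta_i=-\tfrac12\varepsilon^2(a\pi)_i+O(\varepsilon^4).$$

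The field $U$ vanishes at $o$. Use the first two components of $m_i$ and $k_i$ as coordinates on $N$. On $\Lambda$ they agree to first order with $x_i,y_i,u_i,v_i$. In these coordinates the linear part of $U$ is
$$U_0=\sum(x_i\partial_{y_i}+u_i\partial_{v_i}).$$
It preserves $T_o\Lambda$, whose equations are
$$x_i=x_0+(au)_i,\qquad y_i=y_0+(av)_i,\qquad \sum u_i=\sum v_i=0.$$
To second order, $U\log r_j$ on $\Lambda$ is therefore obtained by applying $U_0$ to the quadratic part of $\log r_j|_\Lambda$. By (9), that quadratic part is
$$\psi+\tfrac12(x_j^2+x_jy_j+y_j^2)-\sum_la_{jl}\big(P_l+Q_l+\tfrac12E_l\big),$$
where $\psi$ is the quadratic part of $z_0$ and does not depend on $j$.

Now $U_0P_l=0$, $U_0Q_l=E_l$ and $U_0E_l=2P_l$. Hence, along the curve,
$$U\log r_j=C\varepsilon^2+2\zeta_j+x_jy_j+\tfrac12x_j^2+O(\varepsilon^3),$$
with $C$ independent of $j$. Exchanging $(x,u)$ with $(y,v)$ gives
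$$V\log r_j=C'\varepsilon^2+2\zeta_j+x_jy_j+\tfrac12y_j^2+O(\varepsilon^3).$$
Insert these expansions and (11) in (10). The constants $C,C'$ disappear by (9), and the remaining multiples of $P_j,Q_j$ cancel up to $O(\varepsilon^7)$. We are left with
$$0=-2\sum\zeta_i^2t_i+O(\varepsilon^7)=\tfrac14\varepsilon^6\sum_{i=1}^s\pi_i(a\pi)_i^2+O(\varepsilon^7).$$
This proves (8). ∎

*Proof of the converse in Theorem 2.* The conclusion of Proposition 7 passes to principal submatrices, by taking $u$ and $v$ supported on the relevant indices. We use it to exclude two patterns.

**Three indices.** Write $(a_{23},a_{31},a_{12})=(p,q,r)$. Take $u=(1,0,0)$, $v=(0,1,-1)$, $x_0=0$ and $y_0=p$. Then $x=(0,-r,q)$ and $y=(p+q+r,0,0)$, so the hypothesis holds. We find
$$\pi=(p+q+r,-r,-q),\qquad a\pi=(q+r)\,(q-r,\,-p-r,\,p+q).$$
The sum in (8) is $-(q+r)^3(p+q)(p+r)$. Its vanishing says:

> **(T)** Any three distinct indices can be named $i,j,l$ so that $a_{li}=a_{lj}$.

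**Four indices.** We claim:

> **(N)** No four indices satisfy $a_{13}=a_{23}=a_{24}=\lambda$ and $a_{12}=a_{14}=a_{34}=\mu$ with $\lambda\ne0$ and $\mu\ne\pm\lambda$.

Suppose they do, and take $x_0=y_0=0$.

If $\mu=0$, use $u=(1,-1,0,0)$ and $v=(0,0,1,1)$. Then
$$x=\lambda(0,0,0,1),\quad y=\lambda(1,2,0,0),\quad \pi=\lambda(1,-2,0,1),\quad a\pi=\lambda^2(0,1,1,2).$$
The sum in (8) is $2\lambda^5\ne0$.

If $\mu\ne0$, use $u=(0,0,0,1)$ and $v=(\lambda,-\lambda,\mu,0)$. Put $D=\lambda^2-\lambda\mu-\mu^2$. Then
$$x=(\mu,\lambda,\mu,0),\qquad y=(0,0,0,D),\qquad \pi=(\lambda\mu,-\lambda^2,\mu^2,D),$$
$$a\pi=(\lambda^3-\lambda\mu^2-\mu^3)(1,1,1,1)+(\mu^2-\lambda^2)(\lambda,\mu,0,0).$$
Since $\sum\pi_i=\sum\pi_i(a\pi)_i=0$, the multiple of $(1,1,1,1)$ may be dropped in (8). The sum is $\lambda^2\mu(\lambda-\mu)(\lambda^2-\mu^2)^2\ne0$. This proves (N).

**From (T) and (N) to a tree.** We use induction on $s$. The zero matrix is a tree matrix. Otherwise fix a nonzero entry $\lambda$, and write $i\prec j$ when $a_{ij}=\lambda$. Condition (T) shows that $\prec$ is transitive, so it is a strict partial order. It also shows that
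$$i\prec j\text{ and }l\text{ incomparable with both}\quad\Longrightarrow\quad a_{li}=a_{lj}. \tag{12}$$

Suppose this order contained an induced "N", that is, four elements whose only relations are $1\prec3$, $2\prec3$ and $2\prec4$. Then (12) would give $a_{12}=a_{14}=a_{34}\neq\pm\lambda$, contrary to (N).

A finite poset with no induced N is series-parallel: it is built from single points by disjoint unions and ordinal sums [14]. Let $I$ be a connected component of our poset with at least two elements. Then $I=J\sqcup K$, with both parts nonempty and every element of $K$ preceding every element of $J$. By induction $a|_J$ and $a|_K$ are tree matrices. Joining their trees at a vertex labelled $\lambda$ gives a tree for $a|_I$.

By (12) and connectedness, $a_{li}$ is independent of $i\in I$ for each $l\notin I$. Replace $I$ by one representative and apply the induction hypothesis. Substituting the tree for $a|_I$ for that representative gives a tree for $a$. ∎

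## 7. Proof of Theorem 3

**Reduction to the tableau.** If (1) has order $p$ for all smooth vector fields, its underlying tableau has classical order at least $p$.

Indeed, let $f:\mathbb R^n\to\mathbb R^n$ be smooth. Choose a vector field on $M$ tangent to the product of the equators. Writing the longitudes as $\delta\phi_\nu$, arrange that it reads $\dot\phi=f(\phi)$ near $\phi=0$. For the step from $\phi=0$, the equations in the unknowns $k_i/\delta$ extend smoothly to $\delta=0$. There they become the classical Runge–Kutta equations for $f$. The Taylor coefficients in $h$ of the error in $\phi$ vanish through degree $p$ for $\delta\ne0$, and hence also for $\delta=0$.

We also use the following standard fact [13, §IV.13]. If the weights are positive and the order is at least $2l+1$, then
$$\sum_jA_{ij}\varphi(c_j)=\int_0^{c_i}\varphi\qquad\text{for all polynomials with }\deg\varphi<l. \tag{13}$$
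The reason is that the order conditions give $\sum_ib_i\big(\sum_jA_{ij}c_j^{d-1}-c_i^d/d\big)^2=0$ for $1\le d\le l$.

**Proof of (b).** Suppose the order is at least 7. By Theorem 2, $a$ is a tree matrix. It is nonzero, since otherwise all nodes would equal $\frac12$.

Choose a vertex $I$ with nonzero label such that all labels strictly below it are zero. Let $J,K$ be its children. The stages in $J$ have equal rows of $A$, a common node $c_J$, and a total weight $b_J>0$. The same holds for $K$. Subtracting (13), with $l=3$, for a stage in $J$ from the same identity for a stage in $K$ gives
$$\lambda_I\big(b_J\varphi(c_J)+b_K\varphi(c_K)\big)=\int_{c_J}^{c_K}\varphi\qquad(\deg\varphi\le2). \tag{14}$$
Taking $\varphi=1$ shows that $c_J\ne c_K$. Taking $\varphi(t)=(t-c_J)(t-c_K)$ then gives a contradiction.

**Proof of (a).** The bound $2s$ is the usual bound for a quadrature with $s$ nodes. Suppose the order is at least $2s-1$. The quadrature is exact through degree $2s-2$. So it has $s$ distinct nodes, and its weights are positive, being integrals of squared Lagrange polynomials. In particular the method is nonredundant. If $s\ge4$, this contradicts (b).

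It remains to exclude three stages and order 5. Renumber so that leaves 1 and 2 are siblings. Their parent has a nonzero label, since $c_1\ne c_2$. By (13), identity (14) holds for $\deg\varphi\le1$, which gives $b_1=b_2$.

Write $\bar c_1=y-d$, $\bar c_2=y+d$, $\bar c_3=x$ and $\sigma=a_{31}=a_{32}$. Then
$$x=2b_1\sigma,\qquad y=-b_3\sigma,\qquad x-y=\sigma.$$
Condition (13) for stage 3 reads $xy=x^2/2-1/8$. Thus $\sigma$, $x$ and $y$ are nonzero.

The moments $M_l=\sum b_i\bar c_i^{\,l}$ must satisfy $M_2=\frac1{12}$, $M_3=0$ and $M_4=\frac1{80}$. Since $M_3=xy(y^2+3d^2-x^2)/\sigma$, we have $d^2=(x^2-y^2)/3$. Substitution gives
$$M_2=\tfrac13x(x-2y),\qquad M_4=\tfrac19x(x-2y)(x^2-6xy-4y^2).$$
The required relation $M_4=\frac95M_2^2$ becomes $x^2+3xy+5y^2=0$. This form is positive definite, which contradicts $x\ne0$. ∎
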